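# Dense entire curves of arbitrarily slow growth on K3 surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Campana and Winkelmann asked whether a projective manifold containing a dense entire curve of small order is rationally connected. We prove that no growth condition on a single transcendental curve can imply this. For every function $\varphi$ increasing to infinity there are projective K3 surfaces, of Picard number one and of any given degree, containing an entire curve with dense image and characteristic function at most $\varphi(r)\log r$. The same holds for some K3 surfaces containing no compact curve. The surface must depend on $\varphi$: on a fixed K3 surface, every sufficiently slow entire curve lies in a rational curve.

*2020 Mathematics Subject Classification:* 32H30, 14J28, 14M22.
*Key words:* entire curves, order of growth, K3 surfaces, Noether–Lefschetz loci.

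## 1 Introduction

Let $(X,\omega)$ be a compact Kähler manifold and $f\colon\mathbb C\to X$ a holomorphic map. Write $D_r=\{|z|<r\}$ and

$$n_f(r)=\int_{D_r}f^*\omega,\qquad T_f(r)=\int_1^r n_f(t)\,\frac{dt}{t}.$$

It is classical that $T_f(r)=O(\log r)$ exactly when $f$ extends to $\mathbb P^1$. The *order* of $f$ is $\limsup \log T_f(r)/\log r$. One may expect maps of small order to behave like rational ones.

For maps of maximal rank this is true. Noguchi and Winkelmann [NW] proved that a Kähler surface dominated by a map from $\mathbb C^2$ of order less than two is rational. Campana and Păun [CP] proved that a compact Kähler $n$-fold dominated by such a map from $\mathbb C^n$ is rationally connected. Tori show that the bound two is optimal.

Campana and Winkelmann [CW] constructed dense entire curves in all rationally connected projective manifolds. They asked whether rational connectedness can be recognized from the existence of one dense entire curve of small order, say of order less than two, or of order zero. Here and below, *dense* refers to the Euclidean topology.

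Projective spaces contain dense entire curves growing as slowly as a transcendental curve can [CHX]. Many K3 surfaces, for instance the elliptic ones, are also known to contain dense entire curves (cf. [BL], [CW], [AF]). Stable manifolds of automorphisms [Ca] give entire curves on K3 surfaces whose order is finite, but positive.

We answer the question negatively, for every rate of growth.

**1.1 Theorem.** *Let $\varphi\colon[1,\infty)\to(0,\infty)$ be nondecreasing and unbounded, and let $g\ge2$. There are a projective K3 surface $X$ of degree $2g-2$ and Picard number one, a Kähler form on $X$, and a holomorphic map $f\colon\mathbb C\to X$ with dense image, such that*

$$T_f(r)\le\varphi(r)\log r\qquad\text{for all } r\ge1 .$$

More generally, we can prescribe the Néron–Severi lattice.

**1.2 Theorem.** *Let $\varphi$ be as above, let $X_0$ be a complex K3 surface, and let $M\subset NS(X_0)$ be a primitive sublattice of rank at most $17$. There are arbitrarily small deformations $X$ of $X_0$ with $NS(X)=M$ which carry a Kähler form and a holomorphic map $f\colon\mathbb C\to X$ with dense image, such that $n_f(r)\le\varphi(r)$ for all $r\geq 1$.*

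Theorem 1.1 is the case where $M$ is generated by a primitive ample class of square $2g-2$. The quantifiers cannot be exchanged:

**1.3 Theorem.** *For every K3 surface $X$ there is a nondecreasing unbounded function $\psi$ such that every nonconstant entire curve in $X$ with $T_f(r)=O(\psi(r)\log r)$ is contained in a rational curve.*

The curve in Theorem 1.2 is a limit of rational curves lying on different surfaces. Suppose that we have a rational curve of class $\beta\notin M$. We move slightly inside the Noether–Lefschetz locus of $\beta$, until a second rational curve appears, of a new class $\beta'$, meeting the first one near $z=\infty$. We then move along the locus of $\beta+\beta'$. There $\beta$ is no longer algebraic, so the node is smoothed. The area of the new curve is known before the second move is made. By making that move small enough, we push the additional area as far out in the $z$-plane as we wish.

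Smoothing a union of rational curves by making its components non-algebraic is an idea of Bogomolov, Mumford, Mori and Mukai [MM], developed in [BHT] and [LL]. Dense families of rational curves on K3 surfaces are studied in [CL]. The alternation between Noether–Lefschetz loci is modelled on Khintchine's construction of singular vectors [Kh].

Sections 2 and 3 contain the facts we need on periods and on deformations of rational curves. Section 4 produces the curves to be attached. We prove Theorem 1.2 in section 5. In section 6 we prove Theorem 1.3, together with an explicit lower bound valid on almost every K3 surface.

**1.4 Applications.**

a) Take $\varphi(r)=\log(e+r)$ in Theorem 1.1. We get a dense entire curve with $T_f(r)=O(\log^2r)$, hence of order zero, on a simply connected projective surface with a nowhere vanishing holomorphic $2$-form. This surface is not uniruled, and in particular it is not rationally connected.

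b) Take $M=0$ in Theorem 1.2. A compact curve in a Kähler manifold has nonzero class. We get a compact Kähler surface with no compact curve, containing a dense entire curve with $T_f(r)\le\varphi(r)\log r$. So, for Kähler manifolds, a slow entire curve does not force the existence of even one rational curve.

## 2 Noether–Lefschetz loci

We refer to [Hu] for the general theory of K3 surfaces. Let $\mathcal X\to S$ be the Kuranishi family of $X_0$, over a small ball $S$ of dimension $20$. We fix:

– a smooth trivialization $\mathcal X\simeq X_0\times S$, which identifies every $H^2(X_s,\mathbb Z)$ with a lattice $\Lambda$ of signature $(3,19)$;

– Kähler forms $\omega_s$ on the fibres, depending smoothly on $s$;

– a complete Riemannian metric on $\mathcal X$, with distance $\operatorname{dist}$.

Let $\Omega_s$ be a nonzero holomorphic $2$-form on $X_s$, depending holomorphically on $s$. By the local Torelli theorem, $s\mapsto[\Omega_s]$ identifies $S$ with an open subset of

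$$\{[\Omega]\in\mathbb P(\Lambda_{\mathbb C})\ :\ \Omega^2=0,\ \Omega\cdot\overline\Omega>0\}.$$

This is also the space of oriented positive planes in $\Lambda_{\mathbb R}$. We have $NS(X_s)=\Lambda\cap\Omega_s^\perp$, a primitive sublattice whose rank we denote by $\rho(X_s)$. For $N\subset\Lambda$ put

$$S_N=\{s\in S\ :\ N\subset NS(X_s)\}.$$

**2.1 Lemma.** *Let $N$ be a primitive sublattice with $S_N\ne\emptyset$. Then $S_N$ is a closed complex submanifold of dimension $20-\operatorname{rk}N$. The points with $NS(X_s)=N$ are dense in $S_N$, and so are the points with $\rho(X_s)=20$.*

*Proof:* The set $S_N$ is open in the quadric $\Omega^2=0$ of $\mathbb P(N^\perp_{\mathbb C})$. This quadric is smooth at $[\Omega_s]$, because $\overline\Omega_s\in N^\perp_{\mathbb C}$ and $\Omega_s\cdot\overline\Omega_s\neq0$. This gives the dimension. For $v\notin N$, the locus $S_{N+\mathbb Zv}$ is therefore nowhere dense in $S_N$, and Baire's theorem gives the first density statement. The second holds because rational planes are dense among the planes of $N^\perp_{\mathbb R}$. ∎

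## 3 Deformations of rational curves

A *parametrized rational curve* in $X_s$ is a holomorphic map $f\colon\mathbb P^1\to X_s$ which is birational onto its image. If $\beta\in\Lambda$ is its class, its area is $a(f)=[\omega_s]\cdot\beta$. We use two standard facts.

a) *Rational curves do not move in a K3 surface.* Let $g_t\colon\mathbb P^1\to X_s$ be a holomorphic family of nonconstant maps over a connected manifold. For each parameter direction, $\Omega_s(\partial_tg_t,dg_t)$ is a holomorphic $1$-form on $\mathbb P^1$, so it vanishes. Thus the evaluation map has rank one, and the image curve is independent of $t$.

b) *The dimension estimate.* Let $\mathcal C\to B$ be a flat projective family of nodal curves over a manifold. The triples $(b,s,g\colon\mathcal C_b\to X_s)$ form a complex space $H$, open in a relative Douady space [Po], with a holomorphic evaluation map. Deformations of $g$ have tangent space $H^0(g^*T_{X_s})$ and obstructions in $H^1(g^*T_{X_s})$. Hence

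$$\dim_{(b,s,g)}H\ \ge\ \chi(\mathcal C_b,g^*T_{X_s})+\dim B+20 .$$

See [Ko, II.1.7]; the argument concerns completed local rings and applies equally to complex spaces. If $\mathcal C_b$ is connected of arithmetic genus zero, then $\chi=2$, since $c_1(X_s)=0$.

We will combine these with the following remark. Let $(H,h)\to(Y,y)$ be a map of analytic germs, with $Y$ smooth. Suppose that the fibre has dimension at most $e$ and that $\dim H\ge\dim Y+e$. Then every neighbourhood of $h$ maps onto a neighbourhood of $y$. Indeed, cutting $H$ by $e$ general hyperplanes gives a germ of dimension at least $\dim Y$ which is finite over $Y$.

**3.1 Lemma.** *Let $f$ be a parametrized rational curve of class $\beta$ in $X_s$, and let $s_j\to s$ in $S_\beta$. For large $j$ there are parametrized rational curves $f_j$ of class $\beta$ in $X_{s_j}$ which converge uniformly to $f$.*

*Proof:* Take $B$ to be a point and $\mathcal C=\mathbb P^1$. The germ of $H$ at $f$ has dimension at least $22$. It maps to $S_\beta$, which is smooth of dimension $19$. By (a), the fibre over $s$ consists of reparametrizations of $f$, so it has dimension $3$. The remark gives maps $f_j\to f$.

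Choose a point $z_1$ where $f$ is immersive and such that $f(z_1)$ has no other preimage. For large $j$, the map $f_j$ is injective on a fixed small disc around $z_1$, and it sends no point outside this disc near $f(z_1)$. So $f_j$ is birational onto its image. ∎

**3.2 Proposition.** *Let $s\in S_M$. Let $f_0,f_1$ be parametrized rational curves in $X_s$ with $f_0(\infty)=f_1(0)$, whose classes $\beta_0,\beta_1$ are linearly independent modulo $M_{\mathbb Q}$. Put $\gamma=\beta_0+\beta_1$. There are points $s_j\to s$ in $S_M$, nonzero numbers $\tau_j\to0$, and parametrized rational curves $g_j$ of class $\gamma$ in $X_{s_j}$, such that:*

*i) $NS(X_{s_j})_{\mathbb Q}=M_{\mathbb Q}+\mathbb Q\gamma$;*

*ii) $g_j(z)\to f_0(z)$ locally uniformly on $\mathbb C$;*

*iii) $g_j(w/\tau_j)\to f_1(w)$ for every $w\in\mathbb C^*$.*

*Proof:* Let $B$ be a disc with coordinate $\tau$, and let $\mathcal C\subset\mathbb P^1\times\mathbb P^1\times B$ be the closure of $\{w=\tau z\}$. For $\tau\ne0$, the coordinate $z$ identifies $\mathcal C_\tau$ with $\mathbb P^1$. The fibre $\mathcal C_0$ is the union of $\{w=0\}$ and $\{z=\infty\}$. The maps $f_0(z)$ and $f_1(w)$ define a map $g\colon\mathcal C_0\to X_s$.

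The germ of $H$ at $(0,s,g)$ has dimension at least $23$, and it maps to $S_\gamma$, of dimension $19$. We show that its fibre over $s$ has dimension at most $4$.

Let $Z$ be an irreducible component of this fibre germ. Suppose that $\tau$ is not identically zero on $Z$. By (a), the maps in a dense open subset of $Z$ all have the same irreducible image. By continuity, this image contains both curves $f_0(\mathbb P^1)$ and $f_1(\mathbb P^1)$. This is impossible, since they are distinct.

So $\tau=0$ on $Z$. By (a) again, a point of $Z$ is a pair $(f_0\circ\mu_0,f_1\circ\mu_1)$, with $\mu_0,\mu_1\in\operatorname{Aut}(\mathbb P^1)$ close to the identity. The equation $f_0(z)=f_1(w)$ has finitely many solutions, so $\mu_0(\infty)=\infty$ and $\mu_1(0)=0$. Hence $\dim Z\le4$.

By Lemma 2.1 we can choose $s_j\to s$ satisfying (i). By the remark, these points lift to points $(\tau_j,s_j,g_j)$ of $H$ converging to $(0,s,g)$.

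If $\tau_j=0$ with $j$ large, the restriction of $g_j$ to $\{w=0\}$ has class $\beta_0$. This contradicts (i), because $\beta_0\notin M_{\mathbb Q}+\mathbb Q\gamma$. So $\tau_j\ne0$ for large $j$. Properties (ii) and (iii) follow from the continuity of the evaluation map. Finally, $g_j$ is birational onto its image by the last argument in the proof of Lemma 3.1, applied at a general point of $\{w=0\}$. ∎

## 4 Sections of elliptic fibrations

The curves to be attached will be multiples of a section of an elliptic fibration. We call a K3 surface *Jacobian* if it is equipped with an elliptic fibration $p\colon X\to\mathbb P^1$ and a zero section. We write $F$ and $O$ for the classes of a fibre and of the zero section. For a section $\sigma$, we denote by $n\sigma$ its $n$-th multiple for the group law, and by $[n\sigma]$ the class of this curve. Every section is a smooth rational curve of square $-2$.

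**4.1 Lemma.** *Let $r\in\{18,19\}$, and let $N\subset NS(X_s)$ be primitive of rank less than $r$. There are points $s'\in S_N$, arbitrarily close to $s$, such that $X_{s'}$ is Jacobian and $\rho(X_{s'})=r$.*

*Proof:* Choose $s''\in S_N$ near $s$ with $\rho(X_{s''})=20$. The lattice $NS(X_{s''})$ has signature $(1,19)$. Choose in it a primitive sublattice $N_1$ of rank $r$ containing $N$ and a class of positive square. Then choose $s'$ near $s''$ with $NS(X_{s'})=N_1$.

The lattice $N_1$ is even and indefinite, and its discriminant group has at most $22-r\le r-3$ generators. By [Ni, 1.13.5] it contains a unimodular hyperbolic plane. So $X_{s'}$ has an elliptic fibration with a section [Hu, Chapters 11 and 14]. ∎

The next lemma is a form of the density of jumps of the Mordell–Weil rank (cf. [Og]).

**4.2 Lemma.** *Suppose that $X_s$ is Jacobian and that $N=NS(X_s)$ has rank at most $19$. There are points $s'\in S_N$, arbitrarily close to $s$, such that:*

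*– $X_{s'}$ is Jacobian, with the same classes $F$ and $O$, and $\rho(X_{s'})=\operatorname{rk}N+1$;*

*– $X_{s'}$ has a section $\sigma$ with $[n\sigma]\notin N_{\mathbb Q}$ for every $n\neq0$.*

*Proof:* The line bundle of class $F$ extends over a neighbourhood of $s$ in $S_N$. Its higher cohomology vanishes on $X_s$, so its two sections extend and define elliptic fibrations on the nearby surfaces. The zero section persists by Lemma 3.1.

Let $U=\mathbb ZF+\mathbb ZO$, so that $U^\perp$ has signature $(2,18)$. For $s'\in S_N$, the period plane lies in $U^\perp_{\mathbb R}$ and has negative definite complement there. Changing the sign of the form on that complement gives a Euclidean norm, which depends continuously on $s'$. A class $\delta\in U^\perp\cap NS(X_{s'})$ with $\delta^2=-2$ has norm $\sqrt2$. So only finitely many such classes occur for $s'$ near $s$. After shrinking the neighbourhood, all of them belong to $NS(X_s)=N$.

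A fibre component disjoint from the zero section has such a class $\delta$. The remaining component of a fibre has class $F$ minus a combination of these. So the lattice $L$ generated by $O$ and the fibre components of $X_{s'}$ is contained in $N$.

By Lemma 2.1, used as in the previous proof, we can choose $s'$ in this neighbourhood with $\rho(X_{s'})=\operatorname{rk}N+1$. The map $\sigma\mapsto[\sigma]$ is an isomorphism from the group of sections onto $NS(X_{s'})/L$ [Sh, Theorem 1.3]. So some section has $[\sigma]\notin N$. Since $[n\sigma]\equiv n[\sigma]$ modulo $N$, and $N$ is primitive, the lemma follows. ∎

The following lemma is proved with Betti coordinates (cf. [CMZ]).

**4.3 Lemma.** *Let $X$ be a Jacobian K3 surface and $\sigma$ a section of infinite order. Let $h\colon\Delta\to X$ be a holomorphic disc with $p\circ h$ nonconstant. Then $n\sigma$ meets $h(\Delta)$ for all large $n$.*

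*Proof:* After shrinking $\Delta$, we may suppose that $h$ is a section of $p$ over a disc $\Delta\subset\mathbb P^1$ above which the fibres are smooth. Write these fibres as $\mathbb C/(\mathbb Z\varpi_1(t)+\mathbb Z\varpi_2(t))$, with $\varpi_1,\varpi_2$ holomorphic. Lift $\sigma$ and $h$ to holomorphic functions

$$b_1\varpi_1+b_2\varpi_2\qquad\text{and}\qquad c_1\varpi_1+c_2\varpi_2,$$

where $b=(b_1,b_2)$ and $c=(c_1,c_2)$ are real analytic maps to $\mathbb R^2$. Holomorphy implies that $\varpi_1db_1+\varpi_2db_2$ is of type $(1,0)$. So at each point $db$ is either zero or invertible.

Suppose that $db=0$ on $\Delta$. By analytic continuation, $b$ is then a constant vector of $H_1(E,\mathbb R)$, where $E$ is a smooth fibre, and it is invariant under monodromy modulo $H_1(E,\mathbb Z)$. It is not rational, since $\sigma$ has infinite order. Apply to its coordinates a $\mathbb Q$-linear map $\mathbb R\to\mathbb Q$ which kills $1$ but not both coordinates. We obtain a nonzero invariant vector in $H_1(E,\mathbb Q)\simeq H^1(E,\mathbb Q)$. By the invariant cycle theorem [De, 4.1.1], invariant classes come from $H^1(X,\mathbb Q)=0$. This is a contradiction.

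Hence $b$ is a diffeomorphism on some smaller closed disc. There $b-c/n$ converges uniformly to $b$. By degree theory, the image of $b-c/n$ contains a fixed ball for all large $n$, and so it contains a point of $\frac1n\mathbb Z^2$. At a corresponding point $t$ we have $n\sigma(t)=h(t)$. ∎

In particular, a nonempty open subset of $X$ meets $n\sigma$ for all large $n$.

## 5 Construction of the entire curve

We fix $M$ and $\varphi$ as in Theorem 1.2.

**5.1 Definition.** *A good pair $(s,f)$ consists of a point $s\in S_M$ and a parametrized rational curve $f$ in $X_s$ whose class $\beta$ satisfies*

$$\beta\notin M,\qquad\beta^2>0,\qquad NS(X_s)_{\mathbb Q}=M_{\mathbb Q}+\mathbb Q\beta .$$

**5.2 Lemma.** *There are good pairs $(s,f)$ with $s$ arbitrarily close to $0$.*

*Proof:* Lemma 4.1, with $r=18$, gives a Jacobian surface near $X_0$ whose Néron–Severi lattice $N_1$ has rank $18$ and contains $M$. Lemma 4.2 gives a nearby surface with a lattice $N_2\supset N_1$ of rank $19$ and a section $\sigma$ of class outside $N_1$.

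Apply Lemma 4.2 once more. The section $\sigma$ persists by Lemma 3.1, and there is a new section $\sigma'$ whose nonzero multiples have classes outside $(N_2)_{\mathbb Q}$. By Lemma 4.3, for large $n$ the curve $n\sigma'$ meets $\sigma$ in at least three points.

The classes $[\sigma]$ and $[n\sigma']$ are independent modulo $M_{\mathbb Q}$, and their sum has square at least $-2+6-2=2$. Proposition 3.2 now gives good pairs. ∎

In the next statement, the essential point is that $d$ does not depend on $R'$.

**5.3 Proposition.** *Let $(s,f)$ be a good pair, let $R,\epsilon>0$, and let $V\subset X_0$ be open and nonempty. There is a number $d$ such that, for every $R'\ge R$, there is a good pair $(s',f')$ with:*

*a) $\operatorname{dist}(f(z),f'(z))<\epsilon$ for $|z|\le R$;*

*b) $n_{f'}(R')\le a(f)+1$ and $a(f')\le d$;*

*c) $f'(\mathbb C)$ meets $V\times S$;*

*d) $NS(X_s)\cap NS(X_{s'})=M$.*

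*Proof:* Let $\beta$ be the class of $f$. The lattice $N=NS(X_s)$ has rank at most $18$. Apply Lemma 4.1 with $r=19$, and then Lemma 4.2. We obtain points $t\in S_N$, arbitrarily close to $s$, such that $X_t$ is Jacobian and has a section $\sigma$ with $[n\sigma]\notin N_{\mathbb Q}$ for all $n\ne0$.

By Lemma 3.1 we can choose $t$ so that $X_t$ contains a parametrized rational curve $h$ of class $\beta$ with

$$\operatorname{dist}(f,h)<\epsilon/3\ \text{ on }\mathbb P^1,\qquad a(h)\le a(f)+1/2 .$$

Since $\beta^2>0$, this curve is not contained in a fibre.

For $z_0\in\mathbb C^*$ put $\mu(z)=z/(1+z/z_0)$. Then $\mu(\infty)=z_0$, and $\mu$ tends to the identity on $\overline D_R$ as $z_0\to\infty$. Fix a disc $\Delta\subset\mathbb C^*$ so far from the origin that $\operatorname{dist}(h,h\circ\mu)<\epsilon/3$ on $\overline D_R$ for every $z_0\in\Delta$.

By Lemma 4.3 there is $n>0$ such that $n\sigma$ meets $V\times\{t\}$ and passes through $h(z_0)$ for some $z_0\in\Delta$. Put $f_0=h\circ\mu$ for this $z_0$. Let $f_1$ be a parametrization of $n\sigma$ with $f_1(0)=f_0(\infty)$.

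The classes $\beta$ and $\beta_1=[n\sigma]$ are independent modulo $M_{\mathbb Q}$. The two curves are distinct and meet, so $\gamma=\beta+\beta_1$ satisfies

$$\gamma^2=\beta^2+2\beta\cdot\beta_1-2\ \ge\ \beta^2>0 .$$

Proposition 3.2 therefore gives a sequence of good pairs $(s_j,g_j)$. Put $d=[\omega_t]\cdot\gamma+1$.

Now let $R'$ be given. We check that $(s_j,g_j)$ has the required properties for large $j$. Property (a) follows from 3.2(ii). The same convergence gives

$$n_{g_j}(R')\longrightarrow n_{f_0}(R')\le a(f)+1/2,$$

and $a(g_j)=[\omega_{s_j}]\cdot\gamma\to d-1$. This proves (b). For (c), apply 3.2(iii) at a point $w\in\mathbb C^*$ with $f_1(w)\in V\times S$. Finally, (d) follows from 3.2(i), because $\gamma\notin N_{\mathbb Q}$ and $M$ is primitive. ∎

*Proof (of Theorem 1.2):* Replacing $\varphi$ by a smaller function, we may suppose that it is defined, positive, continuous, nondecreasing and unbounded on $[0,\infty)$. Call a good pair *slow* if $n_f(r)<\varphi(r)$ for every $r\ge0$.

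Take a good pair $(s_0,f_0)$ from Lemma 5.2. Choose $r_0$ with $\varphi(r_0)>a(f_0)$. Replacing $f_0(z)$ by $f_0(\lambda z)$ with $\lambda>0$ small, we get $n_{f_0}(r_0)<\varphi(0)$. The pair is then slow.

Let $V_0=X_0,V_1,V_2,\dots$ be a basis of nonempty open sets of $X_0$. Let $v_1,v_2,\dots$ be the elements of $\Lambda\setminus M$. We construct inductively slow pairs $(s_k,f_k)$ and points $z_k\in\mathbb C$ with $f_k(z_k)\in V_k\times S$, starting from $z_0=0$.

Suppose that $(s_k,f_k)$ and $z_k$ are given. Choose $R_k>\max(k+1,|z_k|)$, larger than the previous radii, such that

$$\varphi(R_k-1)>a(f_k)+1 .$$

Then choose $\epsilon_k>0$, with $\epsilon_k\le\epsilon_{k-1}/2$ if $k\ge1$, so small that the following holds. Whenever a holomorphic map $g\colon\mathbb C\to X_s$ is within distance $2\epsilon_k$ of $f_k$ on $\overline D_{R_k}$, we have:

1) $n_g(r)<\varphi(r)$ for $0\le r\le R_k-1$;

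2) $g(z_k)\in V_k\times S$;

3) $v_i\notin NS(X_s)$ for every $i\le k$ such that $v_i\notin NS(X_{s_k})$.

This is possible by Cauchy's estimates, and because (2) and (3) are open conditions.

Apply Proposition 5.3 with $R_k$, $\epsilon_k$ and $V_{k+1}$. It gives a number $d$. Choose $R'\ge R_k$ with $\varphi(R')>d$, and let $(s_{k+1},f_{k+1})$ be the resulting good pair. It is slow:

– for $r\le R_k-1$, use (1);

– for $R_k-1\le r\le R'$, we have $n_{f_{k+1}}(r)\le a(f_k)+1<\varphi(r)$;

– for $r\ge R'$, we have $n_{f_{k+1}}(r)\le d<\varphi(r)$.

Property (c) provides $z_{k+1}$, and the induction continues.

The maps $f_k$ converge locally uniformly to a holomorphic map $f\colon\mathbb C\to\mathcal X$, which is within distance $2\epsilon_k$ of $f_k$ on $\overline D_{R_k}$. Its image lies in $X_s$, where $s=\lim s_k\in S_M$. By the choice of $s_0$ and $\epsilon_0$, the point $s$ can be made as close to $0$ as we wish.

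Conditions (1), (2) and (3) hold for $g=f$ and every $k$. By (1), $n_f(r)<\varphi(r)$ for all $r$. By (2), the image of $f$ is dense in $X_s$. By 5.3(d), the class $v_i$ lies outside $NS(X_{s_i})$ or outside $NS(X_{s_{i+1}})$, so (3) gives $v_i\notin NS(X_s)$. Hence $NS(X_s)=M$. ∎

## 6 Lower bounds on a fixed surface

The construction changes the surface at every step. We now show that this cannot be avoided.

*Proof (of Theorem 1.3):* Fix a Kähler form on $X$. For an integer $d\ge1$, let $\mathcal R_d$ be the set of irreducible rational curves in $X$ of area at most $d$. This set is finite. Indeed, these curves belong to finitely many linear systems, they form a constructible subset of each, and they do not move.

Choose a decreasing sequence $\epsilon_d\le1/d$ with the following property: a connected set lying in the $\epsilon_d$-neighbourhoods of two distinct curves of $\mathcal R_{d+1}$ has diameter at most $1/d$.

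We claim that there is $R_d>d+2$ such that the following holds. If $g\colon D_{R_d}\to X$ is holomorphic, has area at most $d$, and satisfies $\|g'\|\le d$ on $D_2$, then $g(D_1)$ lies in the $\epsilon_d$-neighbourhood of a point or of a curve of $\mathcal R_d$.

Otherwise there are counterexamples $g_j\colon D_j\to X$ with $j\to\infty$. Their areas are bounded. By compactness modulo bubbling [MS, Chapter 4], a subsequence converges locally uniformly outside a finite set. The derivative bound gives convergence on all of $D_2$. By removal of singularities, the limit extends to a holomorphic map $\mathbb P^1\to X$ of area at most $d$. Its image is a point or a curve of $\mathcal R_d$, a contradiction. This proves the claim.

We may suppose that $R_d$ is increasing. Choose a positive nondecreasing unbounded function $\psi$ with $\psi(R_d^2)\le\sqrt d$. Let $f$ be nonconstant with $T_f(r)\le C\psi(r)\log r$ for large $r$. For large $d$,

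$$n_f(R_d)\le\frac{T_f(R_d^2)}{\log R_d}\le2C\sqrt d\le d .$$

For large $d$ we also have $\|f'\|\le d$ on $D_2$ and $\operatorname{diam}f(D_1)>2/d$. So $f(D_1)$ lies in the $\epsilon_d$-neighbourhood of a curve $C_d\in\mathcal R_d$. The choice of $\epsilon_d$ forces $C_d=C_{d+1}$ for all large $d$. Since $\epsilon_d\to0$, this curve contains $f(D_1)$, and therefore $f(\mathbb C)$. ∎

For most non-algebraic K3 surfaces, a Diophantine property of the periods gives an explicit bound.

**6.1 Proposition.** *For almost every $s\in S$, every nonconstant entire curve $f$ in $X_s$ satisfies*

$$\liminf_{r\to\infty}\ T_f(r)\,\frac{\log\log r}{(\log r)^2}>0 .$$

*Proof:* Fix a norm on $\Lambda_{\mathbb R}$. For a unit vector $e$, the function $s\mapsto\Omega_s\cdot e$ is a submersion at its zeros, by the argument of Lemma 2.1. Hence, in a fixed compact subset of $S$, the set $\{|\Omega_s\cdot e|\le\eta\}$ has measure $O(\eta^2)$, uniformly in $e$. The series $\sum_{\beta\in\Lambda\setminus0}\|\beta\|^{-24}$ converges. By the Borel–Cantelli lemma, for almost every $s$ there is $c>0$ such that

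$$|\Omega_s\cdot\beta|\ge c\,\|\beta\|^{-11}\qquad\text{for all }\beta\in\Lambda\setminus\{0\}.\tag{6.1.1}$$

Fix such an $s$. Below, $c$ and $C$ denote positive constants depending only on $s$ and $f$.

We use the estimate for long cylinders [MS, Lemma 4.7.3]. It gives $\delta>0$ such that, for large $\ell$, a holomorphic map from $\{r_1<|z|<r_1e^\ell\}$ to $X_s$ of area less than $\delta$ sends some concentric circle to a loop of length at most $Ce^{-c\ell}$.

Put $A=n_f(r)$. Divide $\{1<|z|<r\}$ into $\lfloor A/\delta\rfloor+1$ annuli of equal logarithmic width $\ell$. One of them has area less than $\delta$. If $\ell$ is large, we obtain a disc $D_u$, with $1<u<r$, whose boundary is sent to a loop of length at most $Ce^{-c\ell}$.

Fill this loop in a coordinate chart by a disc of area at most $Ce^{-c\ell}$. Together with $f|_{D_u}$ we get an integral cycle. Since $f^*\Omega_s=0$, its class $\beta$ satisfies

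$$\|\beta\|\le C(A+1),\qquad[\omega_s]\cdot\beta\ge n_f(1)-Ce^{-c\ell}>0,\qquad|\Omega_s\cdot\beta|\le Ce^{-c\ell}.$$

By (6.1.1), $\ell\le C\log(A+2)$. After enlarging $C$, this also holds when $\ell$ is not large. Therefore $\log r\le C(A+1)\log(A+2)$, and so $n_f(r)\ge c\log r/\log\log r$ for large $r$. Integration gives the result. ∎

## 7 References

[AF] A. Alarcón and F. Forstnerič, *Oka-1 manifolds*, arXiv:2303.15855.

[BHT] F. Bogomolov, B. Hassett and Y. Tschinkel, *Constructing rational curves on K3 surfaces*, Duke Math. J. **157** (2011).

[BL] G. Buzzard and S. Lu, *Algebraic surfaces holomorphically dominable by $\mathbb C^2$*, Invent. Math. **139** (2000).

[CP] F. Campana and M. Păun, *Rational connectedness and order of non-degenerate meromorphic maps from $\mathbb C^n$*, Eur. J. Math. **2** (2016).

[CW] F. Campana and J. Winkelmann, *Dense entire curves in rationally connected manifolds* (with an appendix by J. Kollár), Algebr. Geom. **10** (2023).

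[Ca] S. Cantat, *Dynamique des automorphismes des surfaces K3*, Acta Math. **187** (2001).

[CL] X. Chen and J. D. Lewis, *Density of rational curves on K3 surfaces*, Math. Ann. **356** (2013).

[CHX] Z. Chen, D. T. Huynh and S.-Y. Xie, *Universal entire curves in projective spaces with slow growth*, J. Geom. Anal. **33** (2023).

[CMZ] P. Corvaja, D. Masser and U. Zannier, *Torsion hypersurfaces on abelian schemes and Betti coordinates*, Math. Ann. **371** (2018).

[De] P. Deligne, *Théorie de Hodge II*, Publ. Math. I.H.É.S. **40** (1971).

[Hu] D. Huybrechts, *Lectures on K3 surfaces*, Cambridge University Press, 2016.

[Kh] A. Khintchine, *Über eine Klasse linearer diophantischer Approximationen*, Rend. Circ. Mat. Palermo **50** (1926).

[Ko] J. Kollár, *Rational curves on algebraic varieties*, Springer, 1996.

[LL] J. Li and C. Liedtke, *Rational curves on K3 surfaces*, Invent. Math. **188** (2012).

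[MS] D. McDuff and D. Salamon, *J-holomorphic curves and symplectic topology*, 2nd ed., Amer. Math. Soc., 2012.

[MM] S. Mori and S. Mukai, *The uniruledness of the moduli space of curves of genus 11*, Lecture Notes in Math. **1016**, Springer, 1983.

[Ni] V. V. Nikulin, *Integral symmetric bilinear forms and some of their applications*, Math. USSR Izv. **14** (1980).

[NW] J. Noguchi and J. Winkelmann, *Order of meromorphic maps and rationality of the image space*, J. Math. Soc. Japan **64** (2012).

[Og] K. Oguiso, *Local families of K3 surfaces and applications*, J. Algebraic Geom. **12** (2003).

[Po] G. Pourcin, *Théorème de Douady au-dessus de S*, Ann. Scuola Norm. Sup. Pisa **23** (1969).

[Sh] T. Shioda, *On the Mordell–Weil lattices*, Comment. Math. Univ. St. Pauli **39** (1990).
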